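\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=24truemm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bu}{\mathbf u}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\re}{Re}

\title{A finite Ap\'ery limit to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

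\begin{document}
\begin{abstract}
A conjecture of Tasaka, proved by Bachmann, evaluates modulo $p$ the quotient at the index $p-1$ of two solutions of a recurrence with Ap\'ery limit $\zeta(3)/7$. We replace this congruence by an identity in $\Q_p$, valid for every odd prime. It is the case $n=1$ of an exact relation between the indices $n$ and $np$, given by an explicit matrix of power series in $p$-adic multiple zeta values. With real multiple zeta values, the same matrix consists of meromorphic solutions of the recurrence. We also obtain $\zeta_p(3)/7$ as a $p$-adic Ap\'ery limit.
\end{abstract}
\maketitle

\section{Introduction}

Put $P(n)=65n^4+130n^3+105n^2+40n+6$. This paper concerns the recurrence
\begin{equation}\label{eq:rec}
 (n+1)^4u_{n+1}=P(n)u_n-4n^2(16n^2-1)u_{n-1}\qquad(n\geq1),
\end{equation}
which is no.~28 in the tables \cite{AESZ}, and its two solutions
\begin{align*}
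 A&=(1,6,126,3948,149310,6300756,285675516,\ldots),\\
 C&=\left(0,1,\frac{173}{8},\frac{73219}{108},\frac{4922855}{192},\ldots\right).
\end{align*}
The quotient $C_n/A_n$ has the \emph{Ap\'ery limit} $\zeta(3)/7$. This was conjectured by Panzer, and we refer to \cite{B} for a proof and for its history.

Tasaka predicted that the same quotient at $n=p-1$ is $\frac2{21}Z(3)$, where $Z(3)=(B_{p-3}/3\bmod p)_p$ is the finite analogue of $\zeta(3)$ in the sense of Kaneko and Zagier and $B_k$ is a Bernoulli number. Bachmann \cite{B} proved this in the form
\begin{equation}\label{eq:known}
 A_{p-1}\equiv-3p,\qquad C_{p-1}\equiv-\frac{2p}{21}B_{p-3}\pmod{p^2}
 \qquad(p\geq11),
\end{equation}
and he reports an independent proof of the conjecture by Sun. He also links the residue of the quotient to a finite $q$-series whose analytic limit is $3\zeta(3)/4$. These results determine $C_{p-1}/A_{p-1}$ modulo $p$. They leave open what happens modulo higher powers of $p$ and at larger indices, and why the factor $1/7$ turns into $2/21$.

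Some results in these directions are known for other recurrences. Rosen \cite{R1} relates Ap\'ery's numbers to $p$-adic zeta values through series of multiple harmonic sums. For the fifteen sporadic recurrences, which do not include \eqref{eq:rec}, Pineda Montoya \cite[Theorem~1.6]{PM} compares the normalized second solution at the indices $k<p$ and $kp$ modulo $p$. For certain Calabi--Yau differential equations, Beukers and Vlasenko \cite{BV} express the Frobenius structure by $p$-adic zeta values.

We answer the three questions with one matrix of power series. Definition~\ref{def:W} attaches, by a closed formula, a $2\times2$ matrix $W_\varphi(t)$ to any series $\varphi$ in two noncommuting variables. Taking for $\varphi$ the generating series of the real multiple zeta values gives a matrix $W(t)$ over $\R[[t]]$. Taking that of Deligne's $p$-adic multiple zeta values gives a matrix over $\Q_p[[t]]$, which begins
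\begin{equation}\label{eq:first-terms}
 W_p(t)=\begin{pmatrix}2&16\\1&1\end{pmatrix}
 -\begin{pmatrix}4&36\\16&18\end{pmatrix}\zeta_p(3)t^3
 -\begin{pmatrix}2&18\\197&198\end{pmatrix}\zeta_p(5)t^5+O(t^6)\,.
\end{equation}
Here $\zeta_p(k)=L_p(k,\omega^{1-k})$ is the Kubota--Leopoldt zeta value, so that $\zeta_p(3)\equiv B_{p-3}/3\pmod p$ for $p\geq5$. We write $(\alpha_p(t),\beta_p(t))$ for the second row of $W_p(t)$.

For a solution $u$ of \eqref{eq:rec} and $n\geq1$, put
\[
 \bu_n=\begin{pmatrix}u_n\\[2pt] \frac{4n-1}{n}\,u_{n-1}\end{pmatrix}.
\]
Finally, let $L_t(x)={}_2F_1(-t,t+1;1;x)$ be the Legendre function, and for $j\in\{1,3\}$ let
\[
 I_j(t)=\int_0^1L_t(x)^{3-j}L_t(1-x)^j\,x^{-t-1}\,dx\qquad(\re t<0).
\]

\begin{mainthm}\leavevmode
\begin{enumerate}[(i)]
\item Let $p$ be a prime and $n\geq1$, with $n$ even if $p=2$. Then $W_p(np)$ converges, and
\begin{align}
 \bA_{np}&=W_p(np)W_p(0)^{-1}\bA_n,\label{eq:main-A}\\
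 p^3\Bigl(\bC_{np}-\frac{\zeta_p(3)}7\bA_{np}\Bigr)&=W_p(np)W_p(0)^{-1}\bC_n.\label{eq:main-C}
\end{align}
In particular, for every odd prime $p$ we have the identities
\begin{equation}\label{eq:main-end}
 A_{p-1}=\frac{3p}{4p-1}\,\alpha_p(p),\qquad
 \frac{C_{p-1}}{A_{p-1}}
 =\frac{\zeta_p(3)}7+\frac1{42p^3}\left(\frac{\beta_p(p)}{\alpha_p(p)}-1\right).
\end{equation}
\item The functions $I_1$ and $I_3$ extend to meromorphic solutions of \eqref{eq:rec} on $\mathbb C$. For small $|t|$, the series $W(t)$ converges and
\[
 W(t)=\begin{pmatrix}-tI_1(t)&-tI_3(t)\\(1-4t)I_1(t-1)&(1-4t)I_3(t-1)\end{pmatrix}.
\]
\end{enumerate}
\end{mainthm}

\noindent Truncating \eqref{eq:main-end} gives congruences modulo any power of $p$. For $p\geq7$, the terms shown in \eqref{eq:first-terms} already yield
\begin{equation}\label{eq:cong}
\begin{aligned}
 A_{p-1}&\equiv\frac{3p}{4p-1}\bigl(1-16\zeta_p(3)p^3-197\zeta_p(5)p^5\bigr)\pmod{p^7},\\
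 42\,\frac{C_{p-1}}{A_{p-1}}&\equiv4\zeta_p(3)-\zeta_p(5)p^2\pmod{p^3},
\end{aligned}
\end{equation}
and these imply \eqref{eq:known}. Tasaka's factor arises as $\frac2{21}=\frac17-\frac1{21}$ from the two terms in \eqref{eq:main-end}. Along suitable other indices only the first term survives in the limit, and we obtain $\zeta_p(3)/7$ (Corollary~\ref{cor:limit}).

The refined Kaneko--Zagier conjecture \cite{J,R2,OSY} concerns congruences modulo all powers of $p$. It matches $p$ with a variable $t$, and Deligne's $p$-adic multiple zeta values with the real ones modulo $\zeta(2)$. Our proofs do not use this conjecture. In its language, the theorem identifies the partner of $(C_{p-1}/A_{p-1})_p$ as the expansion modulo $\zeta(2)$ of
\[
 \frac{\zeta(3)}7+\frac1{42t^3}\left(\frac{I_3(t-1)}{I_1(t-1)}-1\right).
\]
Thus the real side is again built from a quotient of two solutions of \eqref{eq:rec}. The matrix $W_\varphi$ takes over the role of the $q$-series in \cite{B}, and we do not construct a $q$-analogue of it.

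In Section~\ref{sec:construction} we derive \eqref{eq:rec} from a differential equation in which $n$ is a parameter. In Section~\ref{sec:algebraic} we apply to it the Frobenius structure of the Knizhnik--Zamolodchikov equation, due to Deligne, \"Unver \cite{U} and Furusho \cite{F1}. This gives \eqref{eq:main-A}, and \eqref{eq:main-C} then follows from the degeneration of the recurrence at $n=0$. The idea that Frobenius matrices vary analytically with the exponents is Dwork's Boyarsky principle \cite{D}. Matrix specializations of associators were used by Terasoma \cite{Te} for Selberg integrals and by Furusho \cite{F2} for the hypergeometric function. Section~\ref{sec:analytic} proves part (ii), and Section~\ref{sec:consequences} contains the consequences.

\section{From Legendre functions to the recurrence}\label{sec:construction}

Write $\theta=x\,d/dx$ and $\xi=x/(x-1)$, and put
\[
 f_t=\frac{L_t+L_{t-1}}2={}_2F_1(-t,t;1;x),\qquad g_t=\frac{L_t-L_{t-1}}2\,.
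\]
Comparing Taylor coefficients shows that $(f,g)=(f_t,g_t)$ satisfies
\begin{equation}\label{eq:system}
 \theta\binom fg=t(E_0+\xi E_1)\binom fg,\qquad
 E_0=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
 E_1=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\end{equation}
A second solution is $(f,g)=(g_t(1-x),f_t(1-x))$.

We identify $(f,g)$ with $f+gT$. The symmetric cube of the standard representation is then the space $V$ of polynomials in $T$ of degree at most $3$. Define operators on $V$ by
\[
 D=\frac d{dT},\qquad X=D-1,\qquad Y=3T-T^2D\,.
\]
The matrices $E_0,E_1\in\mathfrak{sl}_2$ act on $V$ as $D$ and $Y$. Hence a product $Z$ of three solutions of \eqref{eq:system} satisfies
\begin{equation}\label{eq:cube}
 \theta Z=t(D+\xi Y)Z\,.
\end{equation}
We also put
\[
 V_0=\{z\in V:(Xz)(0)=0\},\qquad
 \ell(z)=\begin{pmatrix}z(1)\\[2pt] \frac12\bigl(z(1)-7z(-1)\bigr)\end{pmatrix}.
\]
In the basis $1,T,T^2,T^3$, the maps $X$, $Y$, $(1-D)^{-1}$ and $\ell$ have integer matrices. The space $V_0$ has the basis
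\begin{equation}\label{eq:basis}
\begin{gathered}
 z_1=(1-D)^{-1}T=1+T,\qquad z_3=(1-D)^{-1}T^3=6+6T+3T^2+T^3,\\
 z_\infty=(1+T)^2(1-T),
\end{gathered}
\end{equation}
with $\ell(z_1)=\binom21$, $\ell(z_3)=\binom{16}1$ and $\ell(z_\infty)=0$.

\subsection{The moments}
We treat two cases together.
\begin{enumerate}[(a)]
\item For an integer $t\geq0$, let $Z_t=(f_t+g_tT)^3$, and let $\langle h\rangle_t$ be $(-1)^t$ times the coefficient of $x^t$ in $h$.
\item For $\re t<0$ and a fixed $j\in\{1,3\}$, let
\[
 Z_t=\bigl(f_t(x)+g_t(x)T\bigr)^{3-j}\bigl(g_t(1-x)+f_t(1-x)T\bigr)^j,\qquad
 \langle h\rangle_t=\int_0^1h\,x^{-t-1}\,dx\,.
\]
\end{enumerate}
Put $m(t)=\langle Z_t\rangle_t\in V$, and let $u(t)$ be the value of $m(t)$ at $T=1$. In case (b) we have $u=I_j$.

\begin{proposition}\label{prop:moments}
In both cases and for $t\neq0$, we have $m(t)\in V_0$ and
\begin{equation}\label{eq:ell-m}
 \ell(m(t))=\begin{pmatrix}u(t)\\[2pt] \frac{4t-1}t\,u(t-1)\end{pmatrix}.
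\end{equation}
Moreover, $u$ satisfies \eqref{eq:rec}. In particular, $\ell(m(n))=\bA_n$ in case \textup{(a)}.
\end{proposition}

\begin{proof}
We use the coordinates $c_0,\ldots,c_3$ on $V$ given by
\[
 z=\frac18\sum_{i=0}^3\binom3ic_i(1+T)^{3-i}(1-T)^i\,.
\]
Then $c_0=z(1)$ and $c_3=z(-1)$, and on the column $(c_i)$ we have
\begin{equation}\label{eq:matrices}
 X=\frac12\begin{pmatrix}1&-3&0&0\\1&-1&-2&0\\0&2&-3&-1\\0&0&3&-5\end{pmatrix},\qquad
 X+Y=\operatorname{diag}(2,0,-2,-4)\,.
\end{equation}
The subspace $V_0$ is given by $c_0=3c_2+2c_3$.

The rule $\langle\theta h\rangle_t=t\langle h\rangle_t$ always holds in case (a). In case (b) it holds if $hx^{-t}$ vanishes at both endpoints, and we note that $Z_t$ has only logarithmic singularities there. First take $h=Z_t|_{T=0}$, which in case (b) contains the factor $g_t(1-x)=O(1-x)$. Since the image of $Y$ is divisible by $T$, equation \eqref{eq:cube} gives $m(t)\in V_0$. Next take $h=(1-x)(-x)^kZ_t$. With $m_k=\langle(-x)^kZ_t\rangle_t$, we get
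\begin{equation}\label{eq:parts}
 (k+tX)m_k+\bigl(k+1+t(X+Y)\bigr)m_{k+1}=0\,,
\end{equation}
provided that $\re t<k$ in case (b).

Let $c_i(t)$ be the coordinates of $m_0=m(t)$. Put $\varepsilon=1$ in case (a) and $\varepsilon=-1$ in case (b). Then $Z_t|_{T=-1}=\varepsilon Z_{t-1}|_{T=1}$, since $j$ is odd, and $\langle-xh\rangle_t=\varepsilon\langle h\rangle_{t-1}$. So the last coordinate of $m_1$ is $u(t-1)$, and the first coordinate of $m_{-1}$ is $c_3(t+1)$. The last row of \eqref{eq:parts} for $k=0$ now reads
\begin{equation}\label{eq:down}
 \frac{4t-1}t\,u(t-1)=\frac{3c_2(t)-5c_3(t)}2=\frac{u(t)-7c_3(t)}2\,,
\end{equation}
which proves \eqref{eq:ell-m}.

For $k=-1$, equation \eqref{eq:parts} is $(1-tX)m_{-1}=t(X+Y)m_0$. We multiply it by the row
\[
 \bigl(4+18t+30t^2+19t^3,\ -3t(2+8t+9t^2),\ 3t^2(2+5t),\ -3t^3\bigr),
\]
whose product with $1-tX$ is $(4(t+1)^4,0,0,0)$. Using $3c_2=c_0-2c_3$, we find
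\[
 (t+1)^4c_3(t+1)=t(2+9t+14t^2+7t^3)u(t)+2t^3(4t+1)c_3(t)\,.
\]
Eliminate $c_3(t)$ and $c_3(t+1)$ by \eqref{eq:down}. The result is \eqref{eq:rec}, because
\[
 2(4t+3)(t+1)^3+7t(2+9t+14t^2+7t^3)+2t^3(4t+1)=P(t)\,.
\]
In case (a), $L_0=1$ and $L_1=1-2x$ give $u(0)=1$ and $u(1)=6$, so $u=A$.
\end{proof}

\subsection{The matrix of power series}
Let $\varphi=\sum_w\varphi[w]\,w$ be a series in the words $w$ in two noncommuting letters $e_0,e_1$. We write $|w|$ for the length of $w$ and put $\partial\varphi=\sum_w\varphi[e_0w]\,w$. Then
\begin{equation}\label{eq:leibniz}
 \partial(\varphi\psi)=(\partial\varphi)\psi+\varphi[\emptyset]\,\partial\psi\,.
\end{equation}

\begin{definition}\label{def:W}
For $\varphi$ with constant term $1$, put
\[
 \varphi^\sharp=1+(\partial\varphi)e_0,\qquad
 \kappa=\sum_{k\geq0}\varphi[(e_0e_1)^k]\,t^{2k},\qquad
 \lambda=-\sum_{k\geq0}\varphi[(e_0e_1)^ke_0]\,t^{2k+1}.
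\]
The matrix $W_\varphi(t)$ has the two columns
\[
 \ell\Bigl(\varphi^\sharp(tX,tY)\,(1-D)^{-1}(\lambda+\kappa T)^j\Bigr)\qquad(j=1,3).
\]
\end{definition}

The constant term of $W_\varphi$ is $(\ell(z_1),\ell(z_3))$. The entries of its coefficient of $t^d$ are integer combinations of products of coefficients $\varphi[w]$ of total length $d$. Note also that $(\kappa,-\lambda)$ is the first row of $\varphi(tE_0,tE_1)$.

We set $W=W_\Phi$ and $W_p=W_{\Phi_p}$, where $\Phi$ is the Drinfeld associator and $\Phi_p$ is the $p$-adic Deligne associator of \cite{F1}. For $k_1\geq2$, the coefficient of $e_0^{k_1-1}e_1\cdots e_0^{k_r-1}e_1$ in $\Phi$ is $(-1)^r$ times
\[
 \zeta(k_1,\ldots,k_r)=\sum_{n_1>\cdots>n_r>0}n_1^{-k_1}\cdots n_r^{-k_r}.
\]
In $\Phi_p$ it is $(-1)^r$ times Deligne's $p$-adic multiple zeta value $\zeta_p(k_1,\ldots,k_r)$.

\section{The algebraic side}\label{sec:algebraic}

In this section we prove part (i) of the Main Theorem. The $p$-adic valuation is denoted by $v$.

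\subsection{The Frobenius structure}
Let $\cO$ be the ring of series $\sum_{k\geq0}a_k(x-1)^{-k}$ with $a_k\in\Q_p$ and $a_k\to0$, with the valuation $\min_kv(a_k)$. These are the rigid analytic functions on the complement in $\mathbb P^1$ of the disc $|x-1|<1$. They can be evaluated at $\infty$ and expanded at $0$. The operator $\theta$ is continuous on $\cO$, and $(\theta h)(\infty)=0$ for all $h\in\cO$. We use the following known facts.

\begin{enumerate}
\item[(F1)] The series $\Phi_p$ is the exponential of a Lie series without linear terms. Its coefficients satisfy the regularized double shuffle relations \cite{FJ}. In depth one they are the values $\zeta_p(k)=L_p(k,\omega^{1-k})$, which vanish for even $k$ \cite{Co,F1}.
\item[(F2)] Put $e_1'=\Phi_p^{-1}e_1\Phi_p$ and $\xi_p=x^p/(x^p-1)$. There is a series $G_p\in\cO\langle\langle e_0,e_1\rangle\rangle$ with constant term $1$ and with $G_p(0)=1$ such that
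\begin{equation}\label{eq:frobenius}
 \theta G_p=(e_0+\xi e_1)G_p-G_p(e_0+\xi_pe_1')\,.
\end{equation}
It is the generating series of the overconvergent multiple polylogarithms, see \cite{U} and \cite[\S2.1]{F1}.
\end{enumerate}
At $x=\infty$, equation \eqref{eq:frobenius} becomes
\begin{equation}\label{eq:infinity}
 e_0+e_1'=G_p(\infty)^{-1}(e_0+e_1)G_p(\infty)\,.
\end{equation}

To substitute matrices for $e_0$ and $e_1$, we need bounds on the coefficients. Call a series $\varphi$ \emph{moderate} if $v(\varphi[\emptyset])\geq0$ and
\[
 v(\varphi[w])\geq-\frac{|w|-1}{p-1}\qquad(w\neq\emptyset).
\]
This property is preserved by sums and products, by inverting a series with constant term $1$, and by substituting a moderate series without constant term for $e_1$. The same holds for series truncated at any degree. Bounds of the following kind for $p$-adic iterated integrals are due to Chatzistamatiou \cite{Ch}. We derive the version we need directly from \eqref{eq:frobenius}.

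\begin{lemma}\label{lem:moderate}
The series $G_p$ and $\Phi_p$ are moderate.
\end{lemma}

\begin{proof}
Put $s=x-1$. Embed $\cO$ in the complete valued field $\cE$ of series $\sum_{k\in\Z}a_ks^k$ with bounded $a_k\in\Q_p$ and $a_k\to0$ as $k\to-\infty$. We compare the two Frobenius lifts $\sigma=x^p$ and $\tau=1+s^p$. We have $v(\sigma-\tau)\geq1$ and $v(\tau)=v(\tau-1)=0$. Put
\[
 K(y)=\frac1p\left(\frac{e_0}y+\frac{e_1'}{y-1}\right),\qquad
 K_0=1,\qquad K_{i+1}=\frac{dK_i}{dy}+K_iK,
\]
and let
\[
 S=\sum_{i\geq0}K_i(\tau)\frac{(\sigma-\tau)^i}{i!}
\]
be the parallel transport from $\tau$ to $\sigma$ for the connection with matrix $K$. For a fixed word, the coefficient in $K_i(\tau)/i!$ is the $i$-th Taylor coefficient of a fixed linear combination of iterated integrals of integral power series. It therefore has valuation at least $-O(\log i)$. So $S$ converges coefficientwise in $\cE$, and
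\[
 dS=K(\sigma)S\,d\sigma-SK(\tau)\,d\tau\,.
\]
For $i\geq1$, the series $K_i$ is a polynomial of degree at most $i$ in $e_0/p$ and $e_1'/p$, without constant term and with coefficients in $\Z[1/y,1/(y-1)]$. Since
\[
 i-d-v(i!)\geq i-d-\frac{i-1}{p-1}\geq-\frac{d-1}{p-1}\qquad(i\geq d\geq1),
\]
$S$ is obtained by substituting $e_1'$ for $e_1$ in a moderate series.

By \eqref{eq:frobenius}, the product $H=G_pS$ satisfies
\[
 s\frac{dH}{ds}=\left(\frac s{1+s}e_0+e_1\right)H-H\left(\frac{s^p}{1+s^p}e_0+e_1'\right).
\]
Induction on $|w|$ shows that no coefficient $H[w]$ contains a negative power of $s$.

Suppose now that $G_p$ is moderate in degrees less than $d$. By \eqref{eq:infinity}, $e_1'$ is moderate in degrees at most $d$, and hence so is $S$. For $|w|=d$ we have
\[
 G_p[w]=H[w]-\sum_{w=w_1w_2,\ w_2\neq\emptyset}G_p[w_1]S[w_2]\,.
\]
Thus the coefficients of the negative powers of $s$ in $G_p[w]$ have valuation at least $-(d-1)/(p-1)$. The same follows for the constant coefficient, since $G_p[w]\in\cO$ vanishes at $s=-1$. This proves that $G_p$ is moderate.

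Equation \eqref{eq:infinity} now gives $v(e_1'[w])\geq-(|w|-2)/(p-1)$ for $|w|\geq2$. Suppose that $\Phi_p$ is moderate in degrees less than $d=|w|$, and compare the coefficients of $e_1w$ in $e_1\Phi_p=\Phi_pe_1'$. Up to terms of valuation at least $-(d-1)/(p-1)$, the coefficient $\Phi_p[w]$ equals $0$ if $w$ ends in $e_0$, and $\Phi_p[e_1w']$ if $w=w'e_1$. Since $\Phi_p[e_1^d]=0$ by (F1), induction on the number of final letters $e_1$ completes the proof.
\end{proof}

It follows that the coefficient of $t^d$ in $W_p$ satisfies
\begin{equation}\label{eq:W-bound}
 v\bigl([t^d]W_p\bigr)\geq-\left\lfloor\frac{d-1}{p-1}\right\rfloor\qquad(d\geq1).
\end{equation}
Put $\nu=1$ for odd $p$ and $\nu=2$ for $p=2$. For $t\in p\nu\Z_p$ we have $v(t)>1/(p-1)$, so $W_p(t)$ converges. For the same reason, $(e_0,e_1)=(tX,tY)$ may be substituted in all moderate series and in their images under $\partial$.

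\subsection{The first terms}
From now on, $\kappa$ and $\lambda$ in this section are those of $\Phi_p$. By the harmonic product, $\zeta_p(2,\ldots,2)$ is a polynomial without constant term in the values $\zeta_p(2k)=0$. Hence $\kappa=1$. Since $e^{\lambda D}$ is the shift $T\mapsto T+\lambda$, we obtain
\begin{equation}\label{eq:R}
 W_p(t)=\bigl(\ell(Rz_1),\ell(Rz_3)\bigr),\qquad R=\Phi_p^\sharp(tX,tY)\,e^{\lambda D}.
\end{equation}

\begin{lemma}\label{lem:first-terms}
The expansion \eqref{eq:first-terms} holds.
\end{lemma}

\begin{proof}
The regularized double shuffle relations imply the usual evaluations in weight at most $5$ (see \cite{IKZ}). As $\zeta_p(2)=0$, all values of weight $2$ and $4$ vanish, $\zeta_p(2,1)=\zeta_p(3)$, $\zeta_p(2,1,1,1)=\zeta_p(5)$, and
\begin{gather*}
 \zeta_p(4,1)=\zeta_p(3,1,1)=2\zeta_p(5),\qquad
 \zeta_p(3,2)=\zeta_p(2,2,1)=-\tfrac{11}2\zeta_p(5),\\
 \zeta_p(2,3)=\zeta_p(2,1,2)=\tfrac92\zeta_p(5).
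\end{gather*}
Words ending in $e_0$ are evaluated by shuffling with $e_0$. Writing a word as its string of indices, we get $\Phi_p[010]=2\zeta_p(3)$, and $\Phi_p[w]$ is the following multiple of $\zeta_p(5)$:
\[
 \begin{array}{ccccccc}
 00010&00100&01000&00110&01010&01100&01110\\\hline
 4&-6&4&-1/2&2&-1/2&3
 \end{array}
\]
Therefore $\lambda=-2\zeta_p(3)t^3-2\zeta_p(5)t^5+O(t^7)$ and
\begin{align*}
 \Phi_p^\sharp(tX,tY)(1-D)^{-1}&=(1-D)^{-1}-t\,(\partial\Phi_p)(tX,tY)\\
 &=(1-D)^{-1}+\zeta_p(3)t^3Q_3+\zeta_p(5)t^5Q_5+O(t^6),
\end{align*}
where $Q_3=XY-2YX-Y^2$ and
\begin{align*}
 Q_5={}&X^3Y-4X^2YX+6XYX^2-4YX^3\\
 &-2X^2Y^2+\tfrac{11}2XYXY-\tfrac92YX^2Y+\tfrac12XY^2X-2YXYX+\tfrac12Y^2X^2\\
 &+2XY^3-\tfrac{11}2YXY^2+\tfrac92Y^2XY-3Y^3X-Y^4.
\end{align*}
Using $XT^i=iT^{i-1}-T^i$ and $YT^i=(3-i)T^{i+1}$, we compute
\begin{align*}
 Q_3T&=-2T+2T^2-2T^3,& Q_3T^3&=-6T^3,\\
 Q_5T&=-8-10T+37T^2-19T^3,& Q_5T^3&=36T^2-24T^3.
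\end{align*}
For $k=3,5$ and $j=1,3$, the factor of $\zeta_p(k)t^k$ in $\ell(Rz_j)$ is $\ell(Q_kT^j-2Dz_j)$. These four vectors are the columns in \eqref{eq:first-terms}.
\end{proof}

Since $d-\lfloor(d-1)/(p-1)\rfloor$ is nondecreasing in $d$, \eqref{eq:first-terms} and \eqref{eq:W-bound} give
\begin{equation}\label{eq:W-close}
 W_p(t)\equiv W_p(0)\pmod{\tfrac1{12}t^3\Z_p}\qquad(t\in p\nu\Z_p).
\end{equation}
Put $F(t)=W_p(t)W_p(0)^{-1}$. Then
\begin{equation}\label{eq:F}
 W_p(0)^{-1}=\frac1{14}\begin{pmatrix}-1&16\\1&-2\end{pmatrix},\qquad
 F(t)=1+\frac{\zeta_p(3)}7\begin{pmatrix}-16&4\\-1&-110\end{pmatrix}t^3+O(t^5)\,.
\end{equation}

\subsection{The first solution}

\begin{proposition}\label{prop:A}
For every positive multiple $n$ of $\nu$, we have $\bA_{np}=F(np)\bA_n$.
\end{proposition}

\begin{proof}
Applying \eqref{eq:leibniz} to $\Phi_pe_1'=e_1\Phi_p$ gives $\partial e_1'=-(\partial\Phi_p)e_1'$. Applying it to \eqref{eq:frobenius} gives
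\[
 \theta(\partial G_p)=G_p-(\partial G_p)(e_0+\xi_pe_1')-1-\xi_p\,\partial e_1'\,.
\]
So the series $\eta=\partial G_p-\partial\Phi_p$ satisfies
\begin{equation}\label{eq:eta}
 \theta\eta+\eta\,(e_0+\xi_pe_1')=G_p-\Phi_p^\sharp\,.
\end{equation}
Now let $t=np$ and substitute $(e_0,e_1)=(tX,tY)$, keeping the same names for the resulting operators on $V$.

We first identify $e_1'$. By (F1), the matrix $\Phi_p(tE_0,tE_1)$ has determinant $1$, and its symmetric cube is $\Phi_p(tD,tY)=\Phi_p(tX,tY)$. Indeed, these are identities of formal power series in $t$ which converge at $t=np$. The first row of $\Phi_p(tE_0,tE_1)$ is $(1,-\lambda)$. Hence $\Phi_p(tE_0,tE_1)e^{\lambda E_0}$ is lower triangular and unipotent, and it commutes with $E_1$. So $\Phi_pe^{\lambda D}$ commutes with $Y$, that is,
\begin{equation}\label{eq:e1prime}
 e_1'=t\,e^{\lambda D}Ye^{-\lambda D}.
\end{equation}

Let $Z_n$ and $m(n)$ be as in case (a), and put $y=x^{-np}e^{\lambda D}Z_n(x^p)$. By \eqref{eq:cube} and \eqref{eq:e1prime}, we have $\theta y=(e_0+\xi_pe_1')y$. By \eqref{eq:frobenius}, the power series $x^{np}G_py$ then solves \eqref{eq:cube}, and its value at $x=0$ is $1\in V$. There is only one such solution, since $k-tD$ is invertible for $k\geq1$. Thus $G_py=x^{-np}Z_{np}(x)$, and \eqref{eq:eta} gives
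\[
 \theta(\eta y)=x^{-np}\bigl(Z_{np}(x)-R\,Z_n(x^p)\bigr).
\]
The left side, as a Laurent series in $x$, has no constant term. Since $(-1)^{np}=(-1)^n$, we conclude that
\begin{equation}\label{eq:m-frob}
 m(np)=R\,m(n)\,.
\end{equation}

It remains to pass from $V$ to the two coordinates $\ell$. By \eqref{eq:matrices}, the kernel of $X+Y$ is spanned by $z_\infty$. By \eqref{eq:e1prime}, the operator $e_0+e_1'$ kills $z=e^{\lambda D}z_\infty$. Evaluating \eqref{eq:eta} at $x=\infty$ and applying it to $z$ gives $Rz_\infty=G_p(\infty)z$. By \eqref{eq:infinity}, this vector is killed by $e_0+e_1=t(X+Y)$. It is therefore a multiple of $z_\infty$, and $\ell(Rz_\infty)=0$.

By Proposition~\ref{prop:moments}, we may write $m(n)=az_1+bz_3+cz_\infty$, and then $\bA_n=W_p(0)\binom ab$. By \eqref{eq:R} and \eqref{eq:m-frob}, we get $\bA_{np}=\ell(R\,m(n))=W_p(np)\binom ab$.
\end{proof}

\subsection{The second solution}
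Let $\cT$ be the ring of power series in $s$ over $\Q_p$ that converge on $\nu\Z_p$. It contains the entries of $F(ps)$ and is stable under $s\mapsto s+\nu$. We show that the two coordinates of $\bA_n$ are linearly independent over $\cT$.

\begin{lemma}\label{lem:independent}
Let $\rho\in\cT^2$ be a row vector with $\rho(n)\bA_n=0$ for all positive multiples $n$ of $\nu$. Then $\rho=0$.
\end{lemma}

\begin{proof}
Otherwise we may divide by a power of $s$ and assume that $\rho(0)\neq0$. By Proposition~\ref{prop:A} and \eqref{eq:W-close}, the vectors
\[
 \bA_{np^k}=F(np^k)\cdots F(np)\bA_n
\]
have a limit $\bA_n^\infty$ as $k\to\infty$, and $\rho(0)\bA_n^\infty=0$. It suffices to find two independent limits.

If $p$ is odd, every factor $F(np^i)$ is congruent to $1$ modulo $p$, by \eqref{eq:W-close} and \eqref{eq:F}. The vectors $\bA_1/3=\binom21$ and $\bA_2/21=\binom61$ are independent modulo $p$. Hence $\bA_1^\infty$ and $\bA_2^\infty$ are independent.

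If $p=2$, then \eqref{eq:W-close} shows that every factor fixes, modulo $16$, each vector of the lattice $W_2(0)\Z_2^2=2\Z_2\oplus\Z_2$. This lattice contains $\bA_2/21=\binom61$ and
\[
 \frac{\bA_6}2=\binom{142837758}{12076449}\equiv\binom{14}1\pmod{16}.
\]
So the determinant of $\bA_2^\infty/21$ and $\bA_6^\infty/2$ is congruent to $8$ modulo $16$.
\end{proof}

\begin{proof}[Proof of part \textup{(i)} of the Main Theorem]
Equation \eqref{eq:main-A} is Proposition~\ref{prop:A}. To prove \eqref{eq:main-C}, write \eqref{eq:rec} as $\bu_{k+1}=M(k)\bu_k$, where
\[
 M(s)=\frac1{(s+1)^4}\begin{pmatrix}P(s)&-4s^3(4s+1)\\(4s+3)(s+1)^3&0\end{pmatrix},
\]
and put $M_n(s)=M(s+n-1)\cdots M(s)$. Fix a positive multiple $n$ of $\nu$. For every positive multiple $k$ of $\nu$, Proposition~\ref{prop:A} gives
\[
 F(pk+pn)M_n(k)\bA_k=\bA_{pk+pn}=M_{pn}(pk)F(pk)\bA_k\,.
\]
After clearing denominators, Lemma~\ref{lem:independent} applies to each row of the difference. Therefore
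\begin{equation}\label{eq:intertwine}
 F(ps+pn)M_n(s)=M_{pn}(ps)F(ps)
\end{equation}
as power series in $s$.

Since $\bA_1=\binom63$ and $\bC_1=\binom10$, the columns of $M(s)$ are $\bA_1+O(s)$ and $-4s^3\bC_1+O(s^4)$. Hence the columns of $M_n(s)$ are $\bA_n+O(s)$ and $-4s^3\bC_n+O(s^4)$. Compare the coefficients of $s^3$ in the second column of \eqref{eq:intertwine}. With \eqref{eq:F}, we obtain
\[
 -4F(np)\bC_n=\frac47\zeta_p(3)p^3\bA_{np}-4p^3\bC_{np}\,,
\]
which is \eqref{eq:main-C}.

Finally, let $p$ be odd and $n=1$. We have $W_p(0)^{-1}\bA_1=\binom30$ and $W_p(0)^{-1}\bC_1=\frac1{14}\binom{-1}1$. The second coordinates of \eqref{eq:main-A} and \eqref{eq:main-C} are therefore
\[
 \frac{4p-1}pA_{p-1}=3\alpha_p(p),\qquad
 p^3\,\frac{4p-1}p\Bigl(C_{p-1}-\frac{\zeta_p(3)}7A_{p-1}\Bigr)=\frac{\beta_p(p)-\alpha_p(p)}{14}\,.
\]
By \eqref{eq:W-close}, $\alpha_p(p)$ is a unit. Dividing gives \eqref{eq:main-end}.
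\end{proof}

\section{The analytic side}\label{sec:analytic}

Let $G$ be the solution of $\theta G=(e_0+\xi e_1)G$ on $(0,1)$ of the form $G=H(x)x^{e_0}$, with $H$ holomorphic at $0$ and $H(0)=1$. The Drinfeld associator is defined by $G\sim(1-x)^{e_1}\Phi$ as $x\to1$. Both $G$ and $\Phi$ are exponentials of Lie series. The coefficients of the words beginning with $e_0$ are iterated integrals that converge at $1$, so $\partial G\to\partial\Phi$ as $x\to1$. The coefficients of $H$ on $(0,1/2]$, of $\partial G$ on $[1/2,1)$, and of $\Phi$ grow at most exponentially with the length of the word, uniformly in $x$. So these relations persist after substituting sufficiently small matrices.

\begin{proof}[Proof of part \textup{(ii)} of the Main Theorem]
The function $I_j$ is holomorphic for $\re t<0$. By Proposition~\ref{prop:moments}, it satisfies \eqref{eq:rec} for $\re t<-1$. The recurrence extends it to a meromorphic solution on $\mathbb C$.

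Let $|t|$ be small and $\re t<0$, and let $\kappa$ and $\lambda$ be those of $\Phi$. The two solutions of \eqref{eq:system} tend to $\binom10$ at $x=0$ and to $\binom01$ at $x=1$, respectively. They are therefore obtained by applying $G(tE_0,tE_1)$ to
\[
 \binom10\qquad\text{and}\qquad\Phi(tE_0,tE_1)^{-1}\binom01=\binom\lambda\kappa,
\]
where we used $\det\Phi(tE_0,tE_1)=1$. Passing to the symmetric cube, we find in case (b) that
\[
 x^{-t}Z_t=G(tX,tY)(\lambda+\kappa T)^j.
\]

The differential equation of $G$ gives $\theta(\partial G)=G$. So $J=1+e_0\,\partial G$ satisfies $\theta J=e_0G$. By \eqref{eq:leibniz}, we also have $J=(1+e_0\,\partial H)x^{e_0}$. Substitute $(e_0,e_1)=(tX,tY)$. Then $J\to0$ as $x\to0$, because $x^{tX}=x^{-t}x^{tD}$ and $D$ is nilpotent. Integrating $\theta J=e_0G$ against $dx/x$ gives
\[
 tX\,m(t)=\bigl(1+tX(\partial\Phi)(tX,tY)\bigr)(\lambda+\kappa T)^j.
\]
Multiplication by $-X^{-1}=(1-D)^{-1}$ turns this into
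\[
 -t\,m(t)=\Phi^\sharp(tX,tY)(1-D)^{-1}(\lambda+\kappa T)^j.
\]
Now apply $\ell$ and use \eqref{eq:ell-m}. This proves the formula for $W(t)$ when $\re t<0$, and hence for all small $t$ by analytic continuation.
\end{proof}

\section{Congruences and a \texorpdfstring{$p$}{p}-adic Ap\'ery limit}\label{sec:consequences}

\begin{corollary}\label{cor:cong}
The congruences \eqref{eq:cong} hold for all primes $p\geq7$. Moreover, for $p\geq5$ and $n\geq1$,
\begin{equation}\label{eq:super}
 A_{np}\equiv A_n,\qquad
 \frac{4np-1}{np}A_{np-1}\equiv\frac{4n-1}nA_{n-1}\pmod{(np)^3\Z_p}.
\end{equation}
\end{corollary}

\begin{proof}
Let $p\geq7$. Then $\zeta_p(3),\zeta_p(5)\in\Z_p$ by Lemma~\ref{lem:moderate}, and by \eqref{eq:W-bound} the terms of degree at least $6$ in $W_p(p)$ vanish modulo $p^6$. So \eqref{eq:first-terms} gives
\[
 \alpha_p(p)\equiv1-16\zeta_p(3)p^3-197\zeta_p(5)p^5,\qquad
 \frac{\beta_p(p)}{\alpha_p(p)}-1\equiv-2\zeta_p(3)p^3-\zeta_p(5)p^5
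\]
modulo $p^6$. Inserting this in \eqref{eq:main-end} proves \eqref{eq:cong}.

Since $L_n\in\Z[x]$, the polynomial $m(n)$ in case (a) has coefficients in $\Z[1/2]$. The vectors \eqref{eq:basis} form a basis of $V_0$ over $\Z[1/2]$, because their coefficients of $T,T^2,T^3$ have determinant $-2$. Hence $W_p(0)^{-1}\bA_n\in\Z[1/2]^2$, and \eqref{eq:super} follows from \eqref{eq:main-A} and \eqref{eq:W-close}.
\end{proof}

The value $\zeta_p(3)$ is the $p$-adic counterpart of $(1-p^{-3})\zeta(3)$. Once the same Euler factor is applied to the quotients $C_n/A_n$, one sequence of rational numbers has both the real and the $p$-adic Ap\'ery limit. Put $b_n=\binom{4n}{2n}\binom{2n}n$.

\begin{corollary}\label{cor:limit}
Let $p=5$ or $p\geq11$ be prime.
\begin{enumerate}[(i)]
\item If $N\geq p$, $n=\lfloor N/p\rfloor$ and $p\nmid A_N$, then
\[
 \frac{C_N}{A_N}-\frac1{p^3}\frac{C_n}{A_n}\equiv\frac{\zeta_p(3)}7\pmod{b_n\Z_p}.
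\]
\item There is an integer $d$ with $p/4<d<p$ and $p\nmid A_d$. For any such $d$, put $N_k=d(p^k-1)/(p-1)$. Then
\[
 \lim_{k\to\infty}\left(\frac{C_{N_{k+1}}}{A_{N_{k+1}}}-\frac1{p^3}\frac{C_{N_k}}{A_{N_k}}\right)
 =\begin{cases}\frac17\zeta_p(3)&\text{in }\Q_p,\\[3pt]
 \frac17(1-p^{-3})\zeta(3)&\text{in }\R.\end{cases}
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Reducing \eqref{eq:rec} modulo $p$ and starting from $A_{np}\equiv A_n$, we get
\begin{equation}\label{eq:lucas}
 A_{np+i}\equiv A_nA_i\pmod p\qquad(0\leq i<p).
\end{equation}
In particular, $A_n$ is a unit in (i). Induction on $n$, using
\[
 \det M(n)=\frac{4n^3(4n+1)(4n+3)}{(n+1)^5}=\frac{b_{n+1}}{b_n}\cdot\frac{n^3}{(n+1)^3},
\]
shows that $\det(\bA_n,\bC_n)=-b_n/(4n^3)$. For fixed $n$, consider the solution
\[
 u_k=A_n\Bigl(C_k-\frac{\zeta_p(3)}7A_k\Bigr)-\frac{C_n}{p^3}A_k
\]
of \eqref{eq:rec}. By \eqref{eq:main-A} and \eqref{eq:main-C},
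\[
 \bu_{np}=\frac1{p^3}F(np)\bigl(A_n\bC_n-C_n\bA_n\bigr)=-\frac{b_n}{4(np)^3}F(np)\binom01.
\]
Since $p\nmid42$, we have $F(np)\equiv1$ modulo $(np)^3$ by \eqref{eq:W-close}. So $u_{np}$ and $(np)^2u_{np-1}$ lie in $b_n\Z_p$. The recurrence now gives $u_{np+i}\in b_n\Z_p$ for $0\leq i<p$, since only divisions by units occur. Dividing $u_N$ by $A_nA_N$ proves (i).

For $p=5$ take $d=2$. For $p\geq11$ put $r=\lfloor(p+1)/4\rfloor$. Bachmann \cite[\S3.1]{B} shows that $p\nmid A_r$. At $n=r+1$, the coefficient of $u_{n-1}$ in \eqref{eq:rec} is prime to $p$. So $A_{r+1}$ and $A_{r+2}$ are not both divisible by $p$, and $d=r+1$ or $d=r+2$ is a valid choice.

By \eqref{eq:lucas}, every $A_{N_k}$ is a unit, and $\lfloor N_{k+1}/p\rfloor=N_k$. If $y_i$ is the fractional part of $N_k/p^i$, then
\[
 v(b_{N_k})=\sum_{i\geq1}\bigl(\lfloor4y_i\rfloor-\lfloor2y_i\rfloor\bigr)\geq k\,,
\]
because $y_i\geq d/p>1/4$ for $1\leq i\leq k$. The $p$-adic limit now follows from (i). The real limit follows from $C_n/A_n\to\zeta(3)/7$.
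\end{proof}

\end{document}
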